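# Threshold and Final Composition of the Closed Schelling Model in Two or More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schelling's model as a closed system, in which unhappy agents of opposite types exchange places. The agents fill a large torus of dimension $d\ge2$. Each sees $N=(2w+1)^d$ sites and has intolerance $\tau<1/2$, and the minority has density $\rho\le1/2$. First, we show that as $w\to\infty$ the threshold for segregation is $\tau=(1-\rho)/2$. Below it, an exponentially small fraction of the agents move. Above it, a positive fraction of the agents end in monochromatic boxes of radius exponential in $N$. Second, above the threshold and for $\tau>\rho$, we determine the final composition. Such boxes of minority agents cover a fraction $(\rho+2\tau-1)/(2\tau)$ of the torus, and the rest stays mixed, with minority density $1-2\tau$.

**Keywords:** Schelling model, Kawasaki dynamics, nucleation, threshold growth, percolation.

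## 1. Introduction

### 1.1 Background

In Schelling's model [15], an agent is unhappy if less than a fraction $\tau$ of its neighborhood shares its type. In the *open* system (Glauber dynamics), an unhappy agent is replaced by one of the other type. In the *closed* system (Kawasaki dynamics), two unhappy agents of opposite types swap places, so that both populations are conserved, as they were in Schelling's experiments.

The closed system is not local. The rate at which one type gains ground depends on the number of unhappy agents of each type in the whole torus. The two types may therefore spread at exponentially different speeds, and the process may halt with many agents still unhappy.

### 1.2 Prior work

Brandt, Immorlica, Kamath and Kleinberg [6] analyzed the closed system on a ring for $\tau=1/2$, and posed its analysis on two-dimensional grids as their most ambitious open problem. Barmpalias, Elwes and Lewis-Pye treated the ring for other intolerances, finding a threshold near $0.353$ [1], and for unequal populations [3].

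The results we know in higher dimension concern the open system. Barmpalias et al. [2] showed that it is static for $\tau<1/4$, and studied unequal intolerances. Immorlica et al. [11] obtained monochromatic regions of exponential expected size for $\tau$ slightly below $1/2$. Omidvar and Franceschetti enlarged this interval [12, 14], and in [13] obtained such regions with high probability for $0.488<\tau<1/2$. Holden and Sheffield [10] studied scaling limits at $\tau=1/2$. We know of no earlier proof of segregation for the unperturbed swap dynamics in dimension $d\ge2$.

### 1.3 Contribution

We address the problem of [6] for intolerances below $1/2$. Our first contribution is the exact threshold for segregation, for every density and every $d\ge2$. Our second is the limiting composition of the final configuration when the minority is typically unhappy. It shows that segregation in a closed system can stop part of the way.

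We build on the key idea of Omidvar and Franceschetti [13]. Rare local configurations start cascades, the cascades spread linearly, and their race is settled by a firewall that makes the outcome permanent. We make this argument work when the two types run on clocks with unrelated speeds. No theorem of [13] is assumed.

### 1.4 Additional related work

Durrett and Steif [7] predicted the threshold $\tau=1/4$ for the open system with equal densities, in the language of threshold voter models. The half-space criterion behind such thresholds also appears in [2, 8]. Lemma 5 is a regularity statement of the kind proved for planar threshold growth by Bohman [4] and by Bohman and Gravner [5], and its pair count is in their spirit. The stability of large discs was used in [2, 11].

Section 2 gives the model and the results, Section 3 the preliminary tools, and Section 4 the ignition lemmas. Sections 5 and 6 prove the two theorems.

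## 2. Model and Main Results

### 2.1 Notational Conventions

Distances are in the sup norm $\|\cdot\|$, and $|\cdot|_2$ is the Euclidean norm. We write $Q(x,r)=\{y:\|y-x\|\le r\}$, $\mathcal N(x)=Q(x,w)$ and $N=(2w+1)^d$.

We let $n\to\infty$ and then $w\to\infty$. An event holds *with high probability* (w.h.p.) if its probability tends to one in this limit, and $o(1)$ refers to the same limit. Constants $c,C>0$ never depend on $w$ or $n$. Those multiplying $\varepsilon$ or $\sqrt\varepsilon$ do not depend on $\varepsilon$.

### 2.2 The Model

Fix $d\ge2$, $0<\rho\le1/2$ and $0<\tau<1/2$.

**Definition 1 (Initial Configuration).** Each site of $(\mathbb Z/n\mathbb Z)^d$ independently holds an agent of type $+$ with probability $\rho_+=\rho$, and of type $-$ with probability $\rho_-=1-\rho$.

**Definition 2 (Dynamics).** The agent at $x$ is *unhappy* if fewer than $\tau N$ sites of $\mathcal N(x)$ have its type. At each step a uniformly chosen pair of unhappy agents of opposite types swap places. The configuration is *final* when no such pair exists.

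**Remark 1.** Each swap lowers the number of neighboring pairs of opposite types by at least $2(1-2\tau)N$. Hence a final configuration is reached.

### 2.3 Main Results

**Theorem 1 (Threshold Theorem).** *There is $c=c(d,\rho,\tau)>0$ such that the following hold w.h.p.*

*(a) If $\tau<(1-\rho)/2$, the total number of swaps is at most $e^{-cN}n^d$.*

*(b) If $\tau>(1-\rho)/2$, then for at least $cn^d$ sites $x$ the box $Q(x,e^{cN})$ is monochromatic in the final configuration.*

**Theorem 2 (Composition Theorem).** *Let $\tau>\max\{\rho,(1-\rho)/2\}$, and put*
$$\varphi=\frac{\rho+2\tau-1}{2\tau}.$$
*For every $\delta>0$ there is $c>0$ such that, for large $w$ and then large $n$, with probability at least $1-\delta$ the final configuration has*

- *at least $(\varphi-\delta)n^d$ sites $x$ for which $Q(x,e^{cN})$ is entirely $+$, and*
- *at least $(1-\varphi-\delta)n^d$ sites $x$ for which the fraction of $+$ in $\mathcal N(x)$ is within $\delta$ of $1-2\tau$.*

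### 2.4 Proof Outline

*Threshold Theorem.* A large ball of type $\sigma$ grows if and only if, up to the borderline case, the density of $\sigma$ around it exceeds $1-2\tau$. Swaps need both types to grow, and this gives the threshold. We show that any cascade which travels far creates such a ball. When $\tau<\rho$, we then consider a seed of the type whose seeds are more frequent. Either it grows undisturbed, or the other type crosses a wide annulus to reach it and builds a large region on the way. Both outcomes give segregation, so we need not know which occurs.

*Composition Theorem.* When $\tau>\rho$, the growing minority regions drain the minority evenly from the rest of the torus. We show that the draining stops at density $1-2\tau$ and that the interface has negligible volume. Conservation then determines $\varphi$.

## 3. Preliminary Results

### 3.1 Two clocks

Give each site two independent rate-one Poisson clocks, one for each type. Keep two readings, the $+$time and the $-$time, both starting at zero. To make a step, advance the $+$time until the $+$clock of an unhappy $-$ agent is about to ring. Then advance the $-$time until the $-$clock of an unhappy $+$ agent is about to ring. Let both ring, and swap the two agents. By lack of memory this realizes Definition 2.

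If the final configuration has no unhappy agent of type $-\sigma$, let the $\sigma$-time run on to infinity. We call the whole evolution the *run*, and an interval of it a *stretch*. A change of a site to type $\sigma$ is a *$\sigma$-flip*.

When the $\sigma$-clock of a site of type $-\sigma$ rings, the site flips exactly when more than $(1-\tau)N$ sites of its neighborhood have type $\sigma$. Moreover, the $\sigma$-time of the first $\sigma$-flip in a set determined by the initial configuration is a stopping time for the $\sigma$-clocks, given that configuration and the other clocks.

### 3.2 Densities and droplets

Let $\varepsilon>0$ be small, $R\ge2\sqrt d$, $\ell=\lfloor\varepsilon w\rfloor$, and $D(x)=\{y:|y-x|_2\le Rw\}$. The *density* of a set $S$ at $x$ is $|S\cap Q(x,\ell)|/|Q(x,\ell)|$. We say that $S$ *has density $m$* at $x$ if this ratio is within $\varepsilon$ of $m$.

A site is *bad* if the initial $+$ sites do not have density $\rho$ there. By Hoeffding's inequality this has probability at most $e^{-c_0N}$, where $c_0=c_0(\varepsilon)>0$.

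**Lemma 1.** *For large $w$ the following hold, with $C=C(d)$.*

*(a) Let $U$ be $\mathcal N(y)$, $\mathcal N(y)\cap D(x)$ or $\mathcal N(y)\setminus D(x)$. If $S$ has density $m$ throughout $U$, then $|S\cap U|=m|U|\pm C\varepsilon N$. The one-sided versions also hold.*

*(b) If $\|x'-x\|\le\ell$ and $y\in D(x')$, then $|\mathcal N(y)\cap D(x)|\ge(1/2-C/R-C\varepsilon)N$.*

*Proof.* For (a), sum the densities over $U$. Only the $C\varepsilon N$ sites within distance $\ell$ of the boundary of $U$ are miscounted.

Part (b) is clear if $|y-x|_2\le(R-\sqrt d)w$. Otherwise let $e$ be the unit vector along $y-x$. Expanding $|y\pm v-x|_2^2$ shows that, for $\|v\|\le w$, one of $y\pm v$ lies in $D(x)$ unless $|v\cdot e|\le C(\varepsilon+1/R)w$. ∎

For the rest of Sections 3 and 4, fix numbers
$$1-2\tau<m_0\le m_1<1-\tau,\qquad\theta_0=1-\tau-m_1.$$
Choose $\eta>0$ with $1/2-2\eta>\tau$ and $(1+m_0)/2-3\eta>1-\tau$. Then choose $R$ large and $\varepsilon$ small, so that the errors in Lemma 1 are at most $\eta N$. We will decrease $\varepsilon$ further as needed.

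**Definition 3 (Regular Clocks).** Given $\alpha,A>0$, the $\sigma$-clocks are *regular* on a region during a time interval if, for every $x$ in the region and every $u$ in the interval:

- (R1) at most $\varepsilon N$ rings occur in $\mathcal N(x)$ during $[u,u+\alpha]$;
- (R2) at most $\eta N$ sites of $D(x)$ fail to ring during $(u,u+A)$;
- (R3) $x$ rings during $(u,u+N^2)$.

**Lemma 2.** *For every $C_0$ there are $\alpha,A$ with the following property for large $w$. On a region of at most $e^{C_0N}$ sites, during an interval of length at most $e^{C_0N}$ that starts at a stopping time, regularity fails with probability at most $e^{-N}$.*

*Proof.* Use the strong Markov property, and intervals of lengths $2\alpha$, $A/2$ and $N^2/2$ with endpoints on fixed grids. For one site and one such interval, the three failure probabilities are at most $(2e\alpha/\varepsilon)^{\varepsilon N}$, $2^{|D(x)|}e^{-A\eta N/2}$ and $e^{-N^2/2}$. Take $\alpha$ small and $A$ large, and apply a union bound. ∎

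**Definition 4 (Droplet, Passable Site).** There is a *$\sigma$-droplet* at $x$ if at most $\eta N$ sites of $D(x)$ have type $-\sigma$. It is *full* if none do. The site $x$ is *passable* for $\sigma$ during a stretch if the sites that have type $\sigma$ throughout the stretch have density at least $m_0-\varepsilon$ at every site of $Q(x,2Rw)$.

**Lemma 3 (Firewall and Growth).** *Suppose there is a $\sigma$-droplet at $x$.*

*(a) No agent of type $\sigma$ in $D(x)$ ever moves again.*

*(b) Let $x$ be passable and $\|x'-x\|\le\ell$. If the $\sigma$-clocks are regular, there is a droplet at $x'$ after $\sigma$-time $A$, and the droplet at $x$ is full after $\sigma$-time $N^2$. If no agent of type $-\sigma$ is unhappy, there are already full droplets at $x$ and $x'$.*

*Proof.* An agent of type $\sigma$ in $D(x)$ sees at least $(1/2-2\eta)N>\tau N$ sites of its type. This gives (a) by induction on the steps.

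In (b), Lemma 1 shows that every site of $D(x)\cup D(x')$ sees at least
$$\big(m_0+(1-m_0)(1/2-\eta)-2\eta\big)N>(1-\tau)N$$
sites of type $\sigma$ throughout the stretch. So each of these sites has type $\sigma$ from its first ring onward. Apply (R2) and (R3). The last assertion follows from the same count. ∎

### 3.3 A percolation estimate

We use Harris' inequality [9]: increasing events of independent variables are positively correlated. We also need the following consequence of the Peierls argument.

**Lemma 4.** *For every $k$ there is $p_0>0$ with the following property. Fix $w$ and $r$. Let $O_x$ and $S_x$ be translates of events determined by the initial types and clocks in $Q(x,kr)$. Suppose that $P(S_0)>0$, and that $P(O_x^c)\le p_0$ and $P(O_x^c\mid S_0)\le p_0$ for all $x$.*

*Then, with probability tending to one as $n\to\infty$, at least $4/5$ of the sites start a path with steps $\pm re_1,\pm re_2$ such that $O$ holds at every site of the path and $S$ holds at its last site.*

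*Proof.* Work in $\mathbb Z^d$, on the plane $r\mathbb Z^2\times\{0\}$, and call $x$ open if $O_x$ holds. Under both $P$ and $P(\cdot\mid S_0)$, sites at mutual distances above $4kr$ are open independently. For small $p_0$, the Peierls count shows under both measures that the origin lies in an infinite open cluster with probability at least $0.9$. It also shows that every finite set is surrounded by an open circuit, so this cluster is unique.

By ergodicity, the infinite cluster almost surely contains a site where $S$ holds. Hence the required path exists within some fixed distance with probability at least $0.85$. This is a local event, and the law of large numbers completes the proof. ∎

## 4. The Ignition Lemmas

We now show that a cascade cannot travel as a thin filament. This plays the role of the step in [13] that passes from an affected node to an affected block.

**Lemma 5.** *Given $\theta_0$ and $R$, there are $L\ge R$ and $\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$, large $w$, $\theta\in[\theta_0,1]$ and $\nu\in[0,1]$. Let $V$ have density $\nu$ throughout $Q(0,Lw)$. Let $F\subset V$ be finite and linearly ordered, with $|F\cap\mathcal N(0)|\ge\theta_0N/2$. Suppose that, for $x\in Q(0,Lw)$:*

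*(i) if $x\in F$, then at least $(\theta-\sqrt\varepsilon)N$ sites of $F\cap\mathcal N(x)$ precede $x$;*

*(ii) if $x\in V\setminus F$, then $|F\cap\mathcal N(x)|\le(\theta+\sqrt\varepsilon)N$.*

*Then $V\cap D(z)\subset F$ for some $z\in Q(0,Lw/2)$.*

*Proof.* Constants here depend only on $d,\theta_0,R$. Suppose the conclusion fails, and let $h(x)$ be the distance from $x$ to $V\setminus F$. Then $h\le Rw$ on $Q(0,Lw/2)$. Reorder $F$ by decreasing $h$, breaking ties arbitrarily. Let $\psi(x)N$ be the number of sites of $F\cap\mathcal N(x)$ that precede $x$ in the new order. We will count the neighboring pairs in $F$ in both orders.

*Step 1: two estimates.* The set $\{h\le j-1\}$ is a union of cubes of side $2j-1$. It meets every line parallel to an axis in intervals of at least that length, so it has at most $Cw^{d-1}(1+w/j)$ boundary edges in $Q(x,w+1)$. Every site with $h=j$ is within distance one of a boundary edge. Hence
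$$|\{z\in\mathcal N(x):h(z)=j\}|\le CN/\min(j,w),\qquad j\ge1.\tag{1}$$
Next, let $x\in F\cap Q(0,Lw/3)$, and let $y$ be a nearest site of $V\setminus F$. Applying (ii) at $y$ gives
$$|F\cap\mathcal N(x)|\le(\theta+\sqrt\varepsilon+Ch(x)/w)N.\tag{2}$$

*Step 2: $\psi(x)\le\theta+C\sqrt\varepsilon$ for all such $x$.* If $h(x)\le\sqrt\varepsilon w$, this follows from (2). Otherwise, by (1), at most $C\sqrt\varepsilon N$ predecessors of $x$ in $\mathcal N(x)$ have $h\le h(x)+2\ell$. The others lie in
$$U=\{z\in\mathcal N(x):h(z)>h(x)+2\ell\}.$$
Let $U'$ and $U''$ be the sets of sites within distance $\ell$ and $2\ell$ of $U$, and put $v=y-x$. Summing densities over $U'$ and over $U'+v$ gives
$$|V\cap U|\le(\nu+\varepsilon)|U'|,\qquad(\nu-\varepsilon)|U'|\le|V\cap(U''+v)|.$$
On $U''$ we have $h>\|v\|$, so $U''+v$ misses $V\setminus F$. Thus $V\cap(U''+v)\subset F\cap Q(y,w+2\ell)$. By (ii) at $y$, we get $|V\cap U|\le(\theta+C\sqrt\varepsilon)N$.

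*Step 3: a strict gain.* Put $c_1=\theta_0/2^{d+3}$ and $k=\lceil c_1N\rceil$. We claim that there is $B$ such that every $x_0\in F\cap Q(0,Lw/4)$ has, within distance $Bw$, at least $k$ sites of $F$ with $\psi\le\theta-c_1/2$.

By (i), one of the $2^d$ corner boxes of $\mathcal N(x_0)$ contains $3k$ sites of $F$, and these are all neighbors of each other. Split them in the new order into three groups of size $k$. Let $\beta\in(0,1)$ be a small constant. If $h\le\beta w$ on the middle group, that group proves the claim: (2) applies to its sites, and each of them has $k$ successors in its neighborhood.

Otherwise $h>\beta w$ on the first group. Let $b_i$ be the $k$-th largest value of $h$ on $F\cap Q(x_0,iw)$, so that $\beta w<b_1\le b_2\le\dots\le Rw$. Given $\beta'>0$, some $i\le R/\beta'+1$ has $b_{i+1}-b_i\le\beta'w$.

Consider $k$ sites of $F\cap Q(x_0,iw)$ with $h\ge b_i$. Each has fewer than $k$ neighbors in $F$ with $h>b_{i+1}$. By (1), it has at most $c_1N$ neighbors with $b_i\le h\le b_{i+1}$, if $\beta'$ is small. These sites therefore have $\psi\le2c_1\le\theta-c_1/2$. The claim follows, for $L$ large compared with $B=R/\beta'+2$.

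*Step 4: counting pairs.* Let $\chi(x)=e^{-\kappa\|x\|/w}$ with $0<\kappa\le1$, and put
$$S=\sum_{x\in F}\chi(x)\ge\frac{\theta_0N}{2e},\qquad E=\sum_{\|x\|>Lw/4}\chi(x),\qquad W=\sum_{x\in F}\chi(x)\psi(x).$$
Define $W_0$ like $W$, using the original order. A neighboring pair in $F$ contributes $\chi/N$, evaluated at its later member. Hence $W_0\le e^\kappa W$. By (i), $W_0\ge(\theta-\sqrt\varepsilon)(S-E)$.

By double counting, the sites found in Step 3 have total $\chi$-weight at least $c(S-E)$. Together with Step 2 this gives
$$W\le(\theta+C\sqrt\varepsilon)S-c_2(S-E)+E,$$
where $c_2>0$ does not depend on $\kappa,\varepsilon,L$. Choose $\kappa$ and $\varepsilon_0$ small, and then $L$ so large that $E/S$ is small. The three inequalities for $W$ and $W_0$ are then contradictory. ∎

**Lemma 6 (Ignition).** *Let $m\in[m_0,m_1]$, and let disjoint sets $P,V$ have densities $m$ and $1-m$ throughout $Q(y,2Lw)$. Suppose that in this box, during some stretch,*

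- *the sites of $P$ always have type $\sigma$;*
- *the sites of $V$ start with type $-\sigma$ and make no $(-\sigma)$-flip.*

*Suppose also that $y$ makes a $\sigma$-flip during the stretch, at $\sigma$-time $U$, and that the stretch lasts until $\sigma$-time $U+N^4$ with regular $\sigma$-clocks after $U$. Then by that time there is a $\sigma$-droplet within distance $Lw$ of $y$.*

*Proof.* Divide the $\sigma$-time after $U$ into rounds of length $N^2$. Among the first $|Q(y,Lw)|+1$ rounds there is one in which no site of $V\cap Q(y,Lw)$ flips. Let $F$ consist of the sites of $V\cap Q(y,2Lw)$ that flipped in the stretch before this round, in order of flipping. Put $\theta=1-\tau-m$.

Sites outside $P\cup V$ have density at most $2\varepsilon$. The flip rule and Lemma 1(a) therefore give (i), and the flip at $y$ gives $|F\cap\mathcal N(y)|\ge\theta_0N/2$. Every site of $(V\setminus F)\cap Q(y,Lw)$ rings during the round without flipping, which gives (ii).

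Lemma 5 now yields a ball $D(z)$ in which all sites of $P\cup V$ have type $\sigma$. It has at most $C\varepsilon R^dN\le\eta N$ other sites. ∎

## 5. Proof of the Threshold Theorem

### 5.1 Below the threshold

Let $\tau<(1-\rho)/2$, and take $R$ large and $\varepsilon$ small. Suppose that $D(x)$ contains no bad site. By Lemma 1, each of its initial $-$ agents sees at least $\tau N$ initial $-$ agents of $D(x)$. By induction none of them ever moves.

By Markov's inequality, w.h.p. at most $e^{-cN}n^d$ sites are initially $-$ and finally $+$. By conservation, equally many are initially $+$ and finally $-$. So the number of neighboring pairs of opposite types changes by at most $2Ne^{-cN}n^d$. Remark 1 gives part (a), after decreasing $c$.

### 5.2 Above the threshold, with $\tau<\rho$

Here $\rho>1/3$, and we may take $m_0=\rho$ and $m_1=1-\rho$. Choose $C_1$ with $\rho^{|D(0)|}\ge2e^{-C_1N}$, and use Lemma 2 with $C_0=(d+3)C_1$. Put
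$$K=\lceil C_0/c_0\rceil,\qquad M=100KL_1w,$$
where the integer $L_1$ is a sufficiently large multiple of $KL$.

**Definition 5.** A site $x$ is

- *clear* if $Q(x,2Lw)$ has no bad site, and *free* if $Q(x,L_1w)$ has none;
- *tame* if the bad sites of $Q(x,4M)$ are covered by $K$ boxes of radius $w$;
- *$\sigma$-pure* if the initial density of $\sigma$ is at least $\rho_\sigma-\varepsilon$ throughout $Q(x,3M)$.

If $x$ is not tame, there are $K+1$ bad sites in $Q(x,4M)$ at mutual distances above $w$. This has probability at most $e^{-C_0N}$. Around a tame site, every range of radii of length $M/10$ within $[0,3M]$ contains a cubical shell of thickness $3w$ made of free sites, by pigeonhole.

**Definition 6 (Seed).** Starting from the initial configuration, change unhappy agents of type $-\sigma$ in $Q(x,M)$ to type $\sigma$ until none remains. The result, which does not depend on the order, is the *closure*. The site $x$ is a *$\sigma$-seed* if the closure has a full $\sigma$-droplet inside $Q(x,M)$.

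Being a $\sigma$-seed is increasing in the set of initial $\sigma$ sites, and is determined in $Q(x,M+w)$. Its probability is at least $e^{-C_1N}$. It is also at most $e^{-cN}$, because a seed requires a bad site nearby.

**Lemma 7 (Upper Speed Bound).** *Let $y$ be clear and tame, and not a $\sigma$-seed. Suppose that no free site of $Q(y,M)$ makes a $\sigma$-flip before $\sigma$-time $u$, and that (R1) holds there at time $u$. Then $y$ makes no $\sigma$-flip before $u+\alpha$.*

*Proof.* Take a free shell of thickness $3w$ around $y$ in $Q(y,M)$. A $\sigma$-flip in its middle third needs more than $\varepsilon N$ earlier $\sigma$-flips in its neighborhood, which lies in the shell. By (R1), no such flip occurs before $u+\alpha$.

By induction on the flips, until then every site of type $\sigma$ enclosed by the middle third also has type $\sigma$ in the closure of $Q(y,M)$. Let $V$ be the initial $-\sigma$ sites, and $F$ the sites changed in forming this closure. If $y$ flips, then $|F\cap\mathcal N(y)|\ge\theta_0N/2$. Conditions (i) and (ii) of Lemma 5 hold around $y$ with $\theta=1-\tau-\rho_\sigma$. So $y$ is a seed, a contradiction. ∎

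**Lemma 8 (Lower Speed Bound).** *Let $s\ge M$, and let all sites of $Q(y,s+3M)$ be tame. Consider a part of the run up to whose end no clear site of this box has made a $(-\sigma)$-flip. Suppose that $y$ is free and carries a $\sigma$-droplet.*

*With regular $\sigma$-clocks, every free site of $Q(y,s)$ carries a full droplet after further $\sigma$-time $Cs/w+N^2$. The same conclusion holds at once if no agent of type $-\sigma$ is unhappy.*

*Proof.* Sites of $Q(y,s+2M)$ farther than $5Lw$ from all bad sites are passable. Let $x,x'$ be free with $\|x-x'\|\le M$. Near them, the remaining sites lie in $K$ boxes of radius $6Lw$.

Choose $v$ uniformly in $[-L_1w/2,L_1w/2]^d$. Since $d\ge2$, the segment from $x+v$ to $x'+v$ meets a given one of these boxes with probability at most $CL/L_1$. So for some $v$ the whole path $x,\,x+v,\,x'+v,\,x'$ is passable.

Every box of radius $M/10$ here contains a free site. Hence $y$ is joined to every free site of $Q(y,s)$ by a passable path with at most $Cs/w$ steps of length at most $\ell$. Apply Lemma 3. ∎

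**Lemma 9.** *Let $x$ be tame and $\sigma$-pure. As long as no clear site of $Q(x,3M)$ makes a $(-\sigma)$-flip, no site of $Q(x,2M)$ does. In particular, all sites of $Q(x,M)$ are passable for $\sigma$.*

*Proof.* Take a free shell between radii $2M$ and $3M$. The first $(-\sigma)$-flip enclosed by it would have no earlier one in its neighborhood. Purity makes this impossible, since $\rho_{-\sigma}<1-\tau$. ∎

**The scale of the race.** Let $p_0$ be given by Lemma 4 with $k=7$, and fix $\gamma>0$ with $41^d\gamma\le\min(1/8,p_0/2)$. Let $r$ be the least integer such that, for some type, $Q(0,r)$ contains a seed of that type with probability at least $\gamma$. Call this type $a$, and the other type $b$. The bounds on seeds give $e^{cN}\le r\le e^{C_1N}$. By minimality, for either type,
$$P\big(Q(0,20r)\text{ contains a seed of that type}\big)\le41^d\gamma.\tag{3}$$

Put $T=\alpha\lfloor r/M\rfloor$. Iterating Lemma 7 gives the following *confinement property*. Let $\Lambda$ be a box of tame sites whose $a$-clocks are regular during $[0,T]$. Then a clear site farther than $r$ from all $a$-seeds and from $\Lambda^c$ makes no $a$-flip before $a$-time $T$.

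**Step 1: w.h.p. the $a$-time reaches $T$.** Let $O_x$ be the event that $Q(x,6r)$ has no $a$-seed, consists of tame sites, and has regular $a$-clocks during $[0,T]$. Let $S_x$ be the event that $x$ is $b$-pure and $D(x)$ is initially all $b$.

Harris' inequality gives $P(S_0)\ge e^{-C_1N}$. It also shows that conditioning on $S_0$ makes $a$-seeds no more likely. Under this conditioning, tameness on $Q(x,6r)$ still fails with probability $o(1)$, by the choice of $C_0$. So Lemma 4 applies.

Suppose the $a$-time never reaches $T$. Then the final configuration has no unhappy agent of type $a$. Where $O_x$ holds, no clear site of $Q(x,4r)$ has made an $a$-flip. Where $S_x$ also holds, Lemmas 9 and 3 give a $b$-droplet at a free site of $Q(x,M)$.

Lemma 8 carries this droplet along every path of Lemma 4, because the boxes of radius $r$ around consecutive sites share a free site. So every free starting site of such a path has type $b$. W.h.p. these sites make up more than $3/4$ of the torus. This contradicts conservation, since $\rho_b<2/3$.

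**Step 2: isolated seeds.** Call $x$ *favorable* if:

1. $Q(x,r)$ contains an $a$-pure $a$-seed;
2. $Q(x,20r)$ has no $b$-seed, and has no $a$-seed outside $Q(x,2r)$;
3. $Q(x,20r)$ consists of tame sites and has regular $a$-clocks during $[0,T]$;
4. its $b$-clocks are regular during $[U,U+r]$, where $U$ is the $b$-time of the first $b$-flip at a free site of $Q(x,10r)$, if there is one.

Given that $Q(x,r)$ contains an $a$-seed, condition 2 has probability at least $3/4$. This follows from (3), using Harris' inequality for the $b$-seeds and independence for the $a$-seeds.

Seeds on a grid of spacing $3M$ are independent, so (3) implies that the expected number of $a$-seeds in $Q(x,r)$ is at most $CN$. By Harris' inequality, the expected number that are not $a$-pure is at most $CN^2e^{-c_0N}$.

Thus conditions 1–3, which are local, hold with probability at least $\gamma/2$. Condition 4 fails with probability at most $e^{-N}$. Hence w.h.p. at least $\gamma n^d/4$ sites are favorable.

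**Step 3: the race.** Let $x$ be favorable, and follow the run until $a$-time $T$. By confinement, no clear site of $Q(x,19r)\setminus Q(x,3r)$ makes an $a$-flip. There are two cases.

*No clear site of $Q(x,5r)$ makes a $b$-flip.* Let $y$ be the pure seed. By Lemma 9 there is no $b$-flip in $Q(y,2M)$. By (R3), all flips of the closure of $Q(y,M)$ occur within $a$-time $N^4$. The resulting droplet reaches a free site by Lemma 3. Lemma 8 then applies with $s=cr$ in the remaining time.

*Some clear site of $Q(x,5r)$ makes a $b$-flip.* By Lemma 7 and induction, no clear site of $Q(x,10r-jM)$ makes a $b$-flip before $b$-time $U+j\alpha$, for $1\le j\le5r/M$. So the free site $y$ that flips at $b$-time $U$ satisfies $\|y-x\|>10r-M$. Moreover, the $b$-time reaches $U+T$ in the part of the run that we are following.

No clear site of $Q(y,3r)$ makes an $a$-flip in this part. Lemma 6, with $P$ and $V$ the initial $b$ and $a$ sites, gives a $b$-droplet near $y$. It reaches $y$ by Lemma 3, and Lemma 8 again applies with $s=cr$.

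In both cases, $Q(x,11r)$ contains a box of radius $cr$ in which all free sites carry full droplets of one type. By Lemma 3(a), these droplets are permanent.

By double counting, the concentric boxes of half the radius cover at least $c'n^d$ sites. For small $c''$, w.h.p. only $o(1)n^d$ sites have a site that is not free within distance $e^{c''N}$. Also $e^{c''N}\le cr/2$. This proves part (b) for $\tau<\rho$.

### 5.3 Above the threshold, with $\tau\ge\rho$

Let $P_t$ be the set of initial $+$ sites whose $-$clock has not rung by time $t$. These sites are $+$ until $-$time $t$. Put
$$m(t)=\rho e^{-t},\qquad m_*=1-2\tau,\qquad t_*=\log(\rho/m_*)>0.$$
Fix $\zeta\in(0,t_*)$, and take $m_0=m(t_*-\zeta)$ and $m_1=\rho$. Use Lemma 2 with $C_0=1$. Choose $\Delta\le\varepsilon/4$ dividing $t_*-\zeta$, and call the intervals $[j\Delta,(j+1)\Delta]$ *periods*.

We follow the run until $-$time $T=J\Delta$, in either of two settings:

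- $T=\Delta$; or
- $\tau>\rho$ and $T=t_*-\zeta$, with $\varepsilon$ small compared with $\tau-\rho$.

Call a site *good* if two conditions hold there. First, the density of $P_t$ is within $\varepsilon/4$ of $m(t)$ for all $t\le t_*+1$. Second, for each period up to $T$, the sites whose $-$clock rings in that period have density at most $\varepsilon/2$. By Hoeffding's inequality on a finite grid of times, a site fails to be good with probability at most $e^{-cN}$.

**Lemma 10.** *W.h.p. the $-$time reaches $T$.*

*Proof.* Apply Lemma 4 with $r=\lceil Rw\rceil$ and $k=4$. Let $O_x$ say that $P_T$ has density at least $m_0-\varepsilon$ throughout $Q(x,3r)$. Let $S_x$ say that $D(x)$ is initially all $+$. The hypotheses hold by Harris' inequality.

If the $-$time never reaches $T$, the final configuration has no unhappy $-$ agent. Lemma 3 then carries droplets along all the paths of Lemma 4. So $4/5$ of the sites are $+$, which contradicts conservation. ∎

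Let $r_1=\lceil e^{c_3N}\rceil$ with $c_3$ small. Call $x$ *sound* if all sites of $Q(x,3r_1^2)$ are good, and the $+$clocks there are regular for time $r_1^2$ after the first $+$flip in $Q(x,s)$, for every integer $0\le s\le r_1^2$. By Lemma 2, this fails with probability at most $e^{-cN}$.

**Lemma 11 (Crossing).** *Suppose that a sound site $x$ makes a $+$flip by $-$time $T$. Then, for every $r\in[r_1,r_1^2]$, the box $Q(x,r)$ contains a box of radius $cr$ that is entirely $+$ at $-$time $T$.*

*Proof.* Let $g=\lfloor r/(2J+2)\rfloor$, and put $Q_i=Q(x,2ig)$ for $0\le i\le J$. By pigeonhole, for some $i\ge1$ the first $+$flips in $Q_i$ and in $Q_{i-1}$ fall in the same period $[j\Delta,(j+1)\Delta]$. Consider the stretch from just before the former to the latter.

Let $y$ be the site of the first $+$flip in $Q(x,(2i-1)g)$, and $U$ its $+$time. Every $+$flip here needs more than $\varepsilon N$ earlier ones in its neighborhood. So, by (R1), these flips advance inward by at most $w$ in each interval of length $\alpha$. The stretch therefore lasts until $+$time $U+\alpha\lfloor g/w\rfloor$.

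Let $P=P_{(j+1)\Delta}$. Let $V$ consist of the sites outside $P_{j\Delta}$ whose $-$clock does not ring in the period. These sets have densities $m(j\Delta)$ and $1-m(j\Delta)$.

Near $y$, the sites of $V$ are $-$ at the start of the stretch. This is clear for $j=0$. For $j\ge1$ we have $\tau>\rho$ and there has been no $+$flip in $Q_i$. So all $+$ agents near $y$ have been unhappy, and each left when its clock rang.

Lemma 6 now gives a droplet near $y$. All sites of $Q(x,2r)$ are passable until $-$time $T$, because of $P_T$. Lemma 3 spreads the droplet over a box of radius $cg$ before the stretch ends. ∎

At $-$time $T$, call $x$ *solid* if $Q(x,2r_1)$ is entirely $+$. Call it *untouched* if there has been no $+$flip in $Q(x,3w)$, and *touched* otherwise. If $x$ is solid, then $Q(x,r_1)$ stays $+$ forever, by Lemma 3(a).

**Lemma 12.** *W.h.p. all but $o(1)n^d$ sites are solid or untouched.*

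*Proof.* Only $o(1)n^d$ sites are within distance $3w$ of a site that is not sound. Let $B$ consist of the remaining sites that are touched but not solid. Put $s_j=2r_1\lambda^j$ for a large constant $\lambda$, and let $B_j$ be the set of sites within distance $s_j$ of $B$.

Suppose $s_{j+1}\le r_1^2$ and $x\in B$. By Lemma 11, $Q(x,s_{j+1})$ contains a $+$ box of radius $cs_{j+1}$. For large $\lambda$, all sites within distance $s_j$ of its concentric half are solid. So that half lies in $B_{j+1}\setminus B_j$.

Choose a maximal subset of $B$ with mutual distances above $2s_{j+1}$. Its half boxes are disjoint, while the boxes of radius $3s_{j+1}$ around its points cover $B_j$. Hence $|B_{j+1}|\ge(1+c')|B_j|$. The number of available scales tends to infinity with $w$, so $|B|=o(1)n^d$. ∎

Now take $T=\Delta$. Since $\tau\ge\rho$, the central limit theorem shows that an initial $+$ agent is unhappy with probability at least $1/3$, for large $w$. So w.h.p. at least $cn^d$ sites hold an initially unhappy $+$ agent whose $-$clock rings before $T$.

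Each of these sites is touched or has become $-$. By conservation, the number of sites that have changed from $+$ to $-$ equals the number that have changed from $-$ to $+$, and the latter are touched. Hence at least $cn^d/2$ sites are touched. By Lemma 12, all but $o(1)n^d$ of them are solid. This completes the proof of Theorem 1. ∎

## 6. Proof of the Composition Theorem

Use Section 5.3 with $T=t_*-\zeta$, where $\zeta$ is small and $\varepsilon\le\zeta^2$. In this section, unnamed constants do not depend on $\zeta$ or $\varepsilon$. Call $x$ *fine* if all sites of $Q(x,3w)$ are good.

**Step 1: the composition at $-$time $T$.** If $x$ is fine and untouched, the $+$ sites of $Q(x,2w)$ are exactly those of $P_T$. So the fraction of $+$ in $\mathcal N(x)$ is $m(T)\pm C\varepsilon$.

Let $\varphi_1$ be the fraction of solid sites. Average the neighborhood fractions over the torus. By Lemma 12 and conservation, w.h.p.
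$$\rho=\varphi_1+(1-\varphi_1)m(T)\pm C\varepsilon+o(1).$$
Hence $|\varphi_1-\varphi|\le C\zeta$. It remains to show that few swaps occur later.

**Step 2: an interface energy.** At $-$time $t\in[T,t_*+1]$, partition the torus into $P_t$, the set $Y$ of other $+$ sites, and the set $Z$ of $-$ sites. Let $f_Y(x)$ and $f_Z(x)$ be the fractions of $\mathcal N(x)$ in $Y$ and in $Z$. Put
$$\Phi_t=\sum_{x\in Y}f_Z(x)=\sum_{x\in Z}f_Y(x),$$
and let $X_t$ count the swaps since $-$time $T$. Freeze both quantities if the $-$time stops, and set them to zero if it never reaches $T$.

Solid sites and fine untouched sites contribute nothing to the first sum at time $T$. So $\mathbb E\Phi_T=o(1)n^d$. We now list the changes of $\Phi$, performing the $-$flip of each swap first.

- A $+$flip at a fine site $x$ changes $\Phi$ by at most $f_Z(x)-f_Y(x)\le m(t)-m_*+C\varepsilon$, since $f_Z(x)\le\tau+1/N$.
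- A $-$flip at a site of $Y$ decreases $\Phi$, since $f_Y<\tau<f_Z$ there.
- A ring of the $-$clock at $x\in P_t$ adds $f_Y(x)$ if the agent is unhappy, and $f_Z(x)$ otherwise. In the first case $f_Z(x)>1/2$. In the second, $f_Y(x)\ge(\tau-\rho)/2$ if $x$ is fine. So at a fine site the increase is at most $Cf_Y(x)f_Z(x)$.

Every change is bounded by one. Each site makes at most one more $+$flip than it has $-$rings. Thus sites that are not fine contribute $o(1)n^d$ in expectation.

The function $f_Yf_Z$ varies by at most $C\varepsilon$ over distance $\ell$, and $Y\cup Z$ has density at least $1/3$ at good sites. Up to an error $(C\varepsilon+o(1))n^d$ in expectation, we therefore have
$$\sum_xf_Y(x)f_Z(x)\le3\sum_{x\in Y\cup Z}f_Y(x)f_Z(x)\le6\Phi_t.$$

The $-$clocks ring at rate one, so $\mathbb E(X_t-X_s)\le(t-s)n^d$. Also $m(t)-m_*\le\zeta$ on $[T,t_*]$. Define
$$\Psi(t)=\mathbb E\Phi_t+\mathbb E\int_T^t(m_*-m(s))_+\,dX_s.$$
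Summing the changes of $\Phi$, and replacing the rings in $P_t$ by their compensator, gives
$$\Psi(t)\le(\zeta^2+C\varepsilon+o(1))n^d+C\int_T^t\Psi(s)\,ds.$$
By Gronwall's inequality, $\Psi(t_*+1)\le C\zeta^2n^d$ for large $w$. Since $m_*-m(s)\ge c\zeta$ for $s\ge t_*+\zeta$, it follows that
$$\mathbb EX_{t_*+1}\le2\zeta n^d+\frac{\Psi(t_*+1)}{c\zeta}\le C\zeta n^d.\tag{4}$$

**Step 3: the run ends.** Let $H$ consist of the sites of $P_T\setminus P_{t_*+1}$ that lie in the neighborhood of a site which is fine and untouched at time $T$. W.h.p. at least a third of all sites are fine and untouched, so averaging gives $|H|\ge cn^d$.

Suppose the $-$time reaches $t_*+1$. Each site of $H$ then flips when its $-$clock rings, unless its neighborhood has received at least $(\tau-\rho)N/2$ $+$flips since time $T$. There are at most $2X_{t_*+1}/(\tau-\rho)$ such exceptions. Hence $X_{t_*+1}\ge c'n^d$.

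By (4) and Markov's inequality, with probability at least $1-C\sqrt\zeta$ the run therefore ends before $-$time $t_*+1$, after at most $\sqrt\zeta\,n^d$ further swaps.

These swaps change the fraction of $+$ in $\mathcal N(x)$ by more than $\zeta^{1/4}$ for at most $2\zeta^{1/4}n^d$ sites $x$. They do not affect $Q(x,r_1)$ when $x$ is solid. Step 1 now gives Theorem 2, on taking $\zeta$ small in terms of $\delta$. ∎

## 7. Conclusions and Future Directions

For $d\ge2$ and $\tau<1/2$, the closed Schelling model passes from a static phase to exponential segregation at $\tau=(1-\rho)/2$. When the minority is typically unhappy, its segregated regions cover the explicit fraction $\varphi$, and the rest of the minority stays unhappy.

Several questions remain. For $(1-\rho)/2<\tau\le\rho$ we prove only that the segregated fraction is positive. We expect it to tend to one at $\rho=1/2$, but do not prove this. We also do not treat the critical line or the intolerances $\tau\ge1/2$, which include the value $1/2$ studied on the ring in [6].
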